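\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\GG{\Gamma}
\def\diam{\operatorname{diam}}
\def\norm#1{\|#1\|}

\begin{document}
\begin{center}
{\bf\Large A short proof of conductive homogeneity for\\ locally symmetric polygon-based self-similar sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kigami and Ota proved that a locally symmetric polygon-based self-similar set is $p$-conductively homogeneous for every $p$ above its Ahlfors regular conformal dimension, provided that the polygon is a triangle or the symmetry group is transitive on the relevant sides. We prove this theorem directly from the definitions. Two observations on connected subsets of a polygon replace the combinatorics of paths and the case analysis over subgroups, and a one-step recursion replaces the knight move theorem. The same method gives their criteria for less symmetric sets.
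\end{abstract}

\tableofcontents

\section{Introduction}\label{INT}

The aim of this paper is to give a short and self-contained proof of the main theorem of Kigami and Ota \cite{KO}. That theorem concerns self-similar sets $K$ built from small copies of a regular $J$-gon, in which two copies sharing a side carry mirror images of each other. A subgroup $G$ of the symmetry group of the $J$-gon, possibly trivial, preserves $K$. Such a construction is called a $(J,G)$-s.s.\,system.

The property in question, conductive homogeneity, is due to Kigami \cite{Ki}. It says that on the graphs approximating $K$, the conductance across an annulus is at most a constant times the reciprocal of the disparity constant of neighbouring cells. It is the hypothesis under which \cite{Ki} constructs $p$-energies and, for $p=2$, diffusions, continuing the work of Barlow--Bass \cite{BB} and Kusuoka--Zhou \cite{KZ} on the Sierpinski carpet. All terms in the following statement are defined in Section~\ref{PSS}.

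\begin{Th}[{\cite[Theorems~6.1, 6.3 and 6.11]{KO}}]\label{main}
Let $K$ be the self-similar set of a $(J,G)$-s.s.\,system. Assume one of the following:\\
{\rm (a)} $J=3$;\\
{\rm (b)} $G$ is transitive on the sides of the $J$-gon;\\
{\rm (c)} there is no isolated contact point, and $G$ is transitive on the essential sides.\\
Then $K$ is $p$-conductively homogeneous for every $p>\dim_{AR}K$.
\end{Th}

Hexagon-based systems have no isolated contact points, so this includes Theorems~1.2 and 1.3 in the introduction of \cite{KO}.

The proof in \cite{KO}, which develops Ota's dissertation \cite{Ota}, first verifies the standing assumptions of \cite{Ki} and invokes the knight move theorem \cite[Theorem~3.33]{Ki}. It then decomposes paths, removes their backtracking, folds them into one cell, and treats the possible groups and orbits in turn. We know of no later simplification. Our proof has three steps.

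First, copy a $G$-invariant pattern into every cell. If the sides touched by each component of the pattern lie on concurrent lines, then copies that meet have a common \emph{pivot}, so only boundedly many copies can link up. Second, a component that is not $G$-invariant meets the boundary in an arc whose $G$-images are equal or disjoint. An arc has at most two symmetries, and this settles all transitive groups at once. Third, let $\lambda_m$ be the extremal length of the connected sets of level $m$ touching all relevant sides, and let $\omega_m$ be the largest oscillation of a function of unit energy. For a suitable $k$ we show that
\[
\lambda_{m+k}\ge 4\lambda_m\quad\text{and}\quad \omega_{m+k}\le 2\omega_m+c\lambda_m .
\]
Hence $\omega_m/\lambda_m$ is bounded, and conductive homogeneity follows. No result of \cite{KO} or \cite{Ki} is used. The only substantial outside fact is the Jordan curve theorem.

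Several ingredients have earlier sources. Comparing moduli by folding and unfolding is the method of Bourdon--Kleiner \cite{BK}, who also use the fixed point of two reflections. The common point of the reflecting lines and the use of planarity both occur in \cite[Sections~8 and 9]{KO}, and our condition (P) is a variant of the hypothesis of \cite[Theorem~7.2]{KO}. Lemma~\ref{growth} combines the submultiplicativity argument of \cite{BK} with the easy half of the description of $\dim_{AR}$ by moduli \cite{CP,GAMS}. That oscillations inside small cells can be neglected is a theme of \cite{KZ,Ki,CQ} and of the short construction of Cao--Qiu--Wang \cite{CQW} for pillow-type carpets. Murugan \cite{Mu} uses a contracting recursion for a different constant to treat generalized Sierpinski carpets for all $p>1$. What we add is the formulation by components of invariant sets, the arc argument, and the reduction of the analytic part to the two inequalities above.

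Section~\ref{PSS} contains the definitions and the elementary geometry of cells. Section~\ref{PPS} carries out the first two steps. Section~\ref{CHI} carries out the third and completes the proof of Theorem~\ref{main}. Section~\ref{CHII}, which is not needed for Theorem~\ref{main}, derives the two remaining sufficient conditions of \cite{KO}.

\section{Polygon-based self-similar sets and conductive homogeneity}\label{PSS}

In this section we recall the setting of \cite{KO}. Let $J\ge3$ and let $Q\subseteq\R^2$ be a closed regular $J$-gon centred at $0$. Its sides are $b_i$, $i\in\Z_J=\Z/J\Z$, in cyclic order, and $\ell_i$ is the line containing $b_i$. The symmetry group $D_J\subseteq O(2)$ of $Q$ acts on $\Z_J$ by $g(b_i)=b_{g(i)}$. Composition of maps is written as a product.

\begin{Def}\label{system}
Let $G$ be a subgroup of $D_J$ and let $S$ be a finite set. Maps $\{f_s\}_{s\in S}$ form a \emph{$(J,G)$-s.s.\,system} if the following hold, where $Q_s=f_s(Q)$.\\
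(A1) $f_s(x)=r\varphi_s(x)+c_s$ with a common $r\in(0,1)$, and $Q_s\subseteq Q$. Here $\varphi_s\in D_J$ if $J$ is even and $\varphi_s\in D_{2J}$ if $J$ is odd.\\
(A2) Every side of $Q$ contains a side of some $Q_s$.\\
(A3) For $g\in G$ and $s\in S$ there is $g(s)\in S$ with $gf_s\in f_{g(s)}G$.\\
(A4) For $s\ne t$, the set $Q_s\cap Q_t$ is empty, a common vertex or a common side. In the last case we say that $s$ and $t$ \emph{share a side}, and the reflection $R_{s,t}$ in that side satisfies $R_{s,t}f_s\in f_tG$.\\
(A5) Any two elements of $S$ are joined by a chain in which neighbours share a side.
\end{Def}

Let $T_n=S^n$, where $T_0$ consists of the empty word, and let $T=\bigcup_nT_n$. For $w=w_1\ldots w_n$ put $f_w=f_{w_1}\cdots f_{w_n}$. We call $Q_w=f_w(Q)$ a \emph{cell} of level $n$. The self-similar set is $K=\bigcap_n\bigcup_{w\in T_n}Q_w$, with the Euclidean metric; the normalisation of this metric in \cite{KO} plays no role. Put $K_w=f_w(K)$ and $K(A)=\bigcup_{w\in A}K_w$. For sets of words, $WB=\{wz\mid w\in W,\ z\in B\}$, and $[A]_n$ is the set of initial segments of length $n$ of the words in $A$.

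We make $T_n$ a graph by writing $u\sim v$ when $u\ne v$ and $K_u\cap K_v\neq\emptyset$. Connectedness and components of subsets of $T_n$ refer to this graph. The set of words within graph distance $M$ of $w$ is $\GG_M(w)$. For each $w$, the map $z\mapsto wz$ is a graph isomorphism from $T_m$ onto $wT_m$.

By (A4), cells of the same level have disjoint interiors. Comparing areas, we see that
\begin{equation}\label{area}
\text{a disc of radius $Lr^n$ meets at most $c(L)$ cells of level $n$.}
\end{equation}
In particular $\sup_{w\in T}\#\GG_M(w)<\infty$ for every $M$.

\begin{Lem}\label{cells}
{\rm (1)} Conditions {\rm (A2)--(A5)} remain true with $T_n$ in place of $S$.\\
{\rm (2)} $g(K_w)=K_{g(w)}$ for $g\in G$ and $w\in T$. If $B\subseteq T_m$ is $G$-invariant, so is $T_nB$.\\
{\rm (3)} $K$ meets every side of $Q$, and $K$ and the graphs $T_n$ are connected.
\end{Lem}

\begin{proof}
(1) We use induction on $n$. Conditions (A2) and (A3) follow by composing maps. For (A4), let $Q_{us}$ and $Q_{vt}$ be distinct cells that meet, where $u,v\in T_n$ and $s,t\in S$. If $u=v$, apply $f_u$ to (A4). If $Q_u\cap Q_v$ is a common vertex, this extreme point is also a vertex of $Q_{us}$ and of $Q_{vt}$. Otherwise $u$ and $v$ share a side, lying on a line $\ell$. Write $R=R_{u,v}$ and $Rf_u=f_vg$. Then $Rf_{us}\in f_{vg(s)}G$ and
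\[
Q_{us}\cap Q_{vt}=Q_{vg(s)}\cap Q_{vt}\cap\ell .
\]
If $t=g(s)$, this is a common vertex or a common side, and (A4) holds. If $t\ne g(s)$, then $Q_{vg(s)}$ and $Q_{vt}$ lie on the same side of $\ell$, so they cannot share a side contained in $\ell$. The intersection is then a common vertex of these two cells, and it is fixed by $R$. This proves (A4). Finally, if $u$ and $v$ share a side, (A2) gives $s$ such that it contains a side of $Q_{us}$, and then $us$ and $vg(s)$ share a side. Together with (A5) inside each cell, this gives (A5) for $T_{n+1}$.

(2) By (1), $g$ permutes the cells of each level, so $g(K)=K$. If $gf_w=f_{g(w)}h$ with $h\in G$, then $g(K_w)=K_{g(w)}$ and $g(wz)=g(w)h(z)$.

(3) The first claim follows from (A2) at all levels and compactness. If $u$ and $v$ share a side, then $K_u$ meets that side and $K_v=R_{u,v}(K_u)$, so $u\sim v$. Thus every $T_n$ is connected, and so is $K$, because $\diam K_w=r^n\diam K\to0$.
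\end{proof}

Consequently $\#S\ge2$, and the components of $A\subseteq T_n$ correspond to those of $K(A)$.

\begin{Def}\label{essential}
The index $i$, or the side $b_i$, is \emph{essential} if for some $g\in G$ and $w\in T$ the side $f_w(b_{g(i)})$ is shared with another cell of the same level. A point $x\in K$ is an \emph{isolated contact point} if, for some $n$, the set $\bigcup\{Q_w\mid w\in T_n,\ x\in K_w\}\setminus\{x\}$ is disconnected.
\end{Def}

If $J=6$, then by (A5) the cells of one level belong to a single hexagonal tiling. Two tiles that meet share a side, so there is no isolated contact point.

\begin{Def}\label{CH}
Let $p\ge1$. For $A\subseteq T_n$ and $f:A\to\R$, let $\E_A(f)$ be the sum of $|f(x)-f(y)|^p$ over the edges $\{x,y\}$ in $A$, and let $(f)_A$ be the mean of $f$ over $A$. For $w\in T_n$, the \emph{conductance constant} is
\[
\E_{M,p,m}(w)=\inf\{\E_{T_{n+m}}(f)\mid f=1\text{ on }wT_m,\ f=0\text{ off }\GG_M(w)T_m\}.
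\]
The \emph{neighbour disparity constant} $\sigma_{p,m,n}$ is the least $\sigma$ such that
\[
|(f)_{uT_m}-(f)_{vT_m}|^p\le\sigma\,\E_{uT_m\cup vT_m}(f)
\]
for all $u\sim v$ in $T_n$ and all $f$. The set $K$ is \emph{$p$-conductively homogeneous} if, for some $M\ge1$,
\[
\sup_{m\ge1}\Big(\sup_{w\in T}\E_{M,p,m}(w)\,\sup_{n\ge1}\sigma_{p,m,n}\Big)<\infty .
\]
\end{Def}

\begin{Def}\label{AR}
A metric $d$ on $K$ inducing its topology is \emph{quasisymmetric} to the Euclidean metric if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-z|<t|x-y|$ implies $d(x,z)\le\eta(t)d(x,y)$. The \emph{Ahlfors regular conformal dimension} $\dim_{AR}K$ is the infimum of those $\alpha$ for which there are such a metric $d$ and a Borel regular measure $\mu$ with $\mu(B_d(x,t))\asymp t^\alpha$ for all $x\in K$ and $0<t\le\diam_dK$.
\end{Def}

Since $K$ is a non-degenerate continuum, $\dim_{AR}K\ge1$.

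\section{Pieces, pivots and spanning sets}\label{PPS}

This section contains the geometric half of the proof. Let $X$ be the set of essential indices if there is no isolated contact point, and let $X=\Z_J$ otherwise. In both cases $X$ is $G$-invariant and contains every essential index.

\begin{Def}\label{spanning}
For $C\subseteq T_m$ put $\partial C=\{i\mid K(C)\cap b_i\ne\emptyset\}$. We call $C$ \emph{spanning} if it is connected and $X\subseteq\partial C$. A set $Y\subseteq\Z_J$ is \emph{concurrent} if it is empty or the lines $\ell_i$, $i\in Y$, have a common point.
\end{Def}

The lines $\ell_i$ are tangent to one circle. Hence $Y$ is non-concurrent exactly when $\#Y\ge3$ or $Y$ is a pair of opposite sides. The analysis in Section~\ref{CHI} rests on the following condition.

\medskip\noindent
{\bf (P)} There are $M\ge1$ and $N\ge0$ such that, for all $n,m\ge0$ and all $G$-invariant $B\subseteq T_m$, the following holds. If $T_{n+N}B$ has a connected subset $A$ with $\#[A]_n\ge M$, then $T_NB$ has a spanning subset.
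\medskip

The case $N>0$ is needed only in Section~\ref{CHII}.

\begin{Th}\label{geom}
Under the assumptions of Theorem~\ref{main}, {\rm (P)} holds with $N=0$.
\end{Th}

We prepare three lemmas. Fix $n$ and a $G$-invariant set $B\subseteq T_m$. A \emph{piece} in $Q_w$, for $w\in T_n$, is a set $K(wC)$ where $C$ is a component of $B$. Its \emph{walls} are the lines $f_w(\ell_i)$ with $i\in X\cap\partial C$. Different pieces in the same cell are disjoint.

\begin{Lem}\label{mirror}
{\rm (1)} Suppose that $u,v\in T_n$ share a side and that a piece $P$ in $Q_u$ meets this side. Then the side lies on a wall of $P$, and $R_{u,v}(P)$ is the unique piece in $Q_v$ meeting $P$. Its walls are the mirror images of those of $P$.\\
{\rm (2)} If there is no isolated contact point, any two pieces that meet are related by a sequence of such reflections.
\end{Lem}

\begin{proof}
(1) Write $R_{u,v}f_u=f_vg$ with $g\in G$. Then
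\begin{equation}\label{reflect}
R_{u,v}(K(uC))=K(vg(C))\qquad\text{for every }C\subseteq T_m.
\end{equation}
The claims follow because $g$ permutes the components of $B$, the set $X$ is $G$-invariant and contains the essential indices, and $R_{u,v}$ fixes $Q_u\cap Q_v$ pointwise.

(2) Let pieces in $Q_u$ and $Q_v$ meet at $x$. The sets $Q_w\setminus\{x\}$ with $w\in T_n$ and $x\in K_w$ are relatively closed in their union, which is connected. Two of them meet only if the cells share a side. So $u$ and $v$ are joined by a chain of cells in which neighbours share a side containing $x$. Reflecting the first piece along this chain gives a piece in $Q_v$ containing $x$, which must be the second piece.
\end{proof}

Choose $L$ such that, for every concurrent $Y$, the lines $\ell_i$, $i\in Y$, have a common point within distance $L$ of $0$. By \eqref{area}, we may fix $M\ge3$ such that, for all $n$, a closed disc of radius $Lr^n$ contains fewer than $M$ of the centres $f_w(0)$, $w\in T_n$.

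\begin{Lem}\label{pivot}
If $X\cap\partial C$ is concurrent for every component $C$ of $B$, then $\#[A]_n<M$ for every connected $A\subseteq T_nB$.
\end{Lem}

\begin{proof}
Call a point a \emph{pivot} of a piece in $Q_w$ if it lies on all walls of the piece and within distance $Lr^n$ of $f_w(0)$. By assumption every piece has a pivot. We claim that two pieces which meet have the same pivots.

A reflection as in Lemma~\ref{mirror}(1) fixes the pivots of $P$, since they lie on the mirror. It also carries walls to walls and centre to centre. So it preserves the set of pivots. This proves the claim if the two cells share a side, and also, by Lemma~\ref{mirror}(2), if there is no isolated contact point. In the remaining case $X=\Z_J$ and the pieces meet at a common vertex $x$ of their cells. Each piece then has two walls through $x$, so $x$ is its only pivot.

Since $K(A)$ is connected, all pieces meeting it have a common pivot. The centres $f_w(0)$, $w\in[A]_n$, lie within distance $Lr^n$ of that point.
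\end{proof}

Taking $B=T_0$ and $A=T_n$ with $n$ large, we find that
\begin{equation}\label{Xbig}
X\text{ is not concurrent.}
\end{equation}

The next lemma uses a standard consequence of the Jordan curve theorem. If $F$ and $F'$ are disjoint compact connected subsets of $Q$, then
\begin{equation}\label{Jordan}
F'\cap\partial Q\text{ lies in a single component of }\partial Q\setminus F.
\end{equation}

\begin{Lem}\label{arc}
Let $C$ be a component of $B$ that is not $G$-invariant, with $\partial C\ne\emptyset$. Then $K(C)\cap\partial Q$ lies in a closed arc $I\subsetneq\partial Q$, possibly a point, such that $g(I)=I$ or $g(I)\cap I=\emptyset$ for every $g\in G$.
\end{Lem}

\begin{proof}
Put $F=K(C)$. Each $g(F)$ is equal to $F$ or disjoint from $F$, and the second case occurs. In particular $\partial Q\not\subseteq F$. Let $I$ be a shortest closed arc containing $F\cap\partial Q$. Its endpoints belong to $F$.

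Suppose that $g(F)\cap F=\emptyset$. By \eqref{Jordan}, $g(F)\cap\partial Q$ lies in one component $U$ of $\partial Q\setminus F$. No arc shorter than $I$ contains $g(F)\cap\partial Q$, so the open arc $U$ is longer than $I$. Thus $U\not\subseteq I$, and therefore $U=\partial Q\setminus I$. This gives $g(F)\cap I=\emptyset$. The same argument for $g^{-1}$ gives $F\cap g(I)=\emptyset$. So neither of $I$ and $g(I)$ contains an endpoint of the other, and they are disjoint.

We have also shown that $\partial Q\setminus I$ is the unique longest component of $\partial Q\setminus F$. Hence $g(F)=F$ implies $g(I)=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
Let $A\subseteq T_nB$ be connected with $\#[A]_n\ge M$. By Lemma~\ref{pivot}, $B$ has a component $C$ for which $Y=X\cap\partial C$ is not concurrent. It suffices to show that $Y=X$. If $J=3$ this is clear, since every proper subset of $\Z_3$ is concurrent.

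In cases (b) and (c), $X$ is a single $G$-orbit. Suppose that $Y\ne X$. Then $C$ is not $G$-invariant, so Lemma~\ref{arc} provides an arc $I$. We claim that
\[
b_k\subseteq I\quad\text{and}\quad\#(Y\setminus\{k\})\ge2\qquad\text{for some }k\in X.
\]
If $\#Y\ge3$, this holds because an arc meeting three sides contains one of them. Otherwise $Y$ is a pair of opposite sides. The map $x\mapsto-x$ commutes with $G$ and preserves $Y$, so it preserves the orbit $X$. As $X\ne Y$, each of the two arcs between the sides in $Y$ contains a side in $X$. Since $I$ contains one of these arcs, the claim follows.

Take distinct $i,j\in Y\setminus\{k\}$, and $g,h\in G$ with $g(k)=i$ and $h(k)=j$. The arcs $g(I)\supseteq b_i$ and $h(I)\supseteq b_j$ meet $I$, so both equal $I$. Then $g$, $h$ and the identity are three distinct elements of $O(2)$ fixing the midpoint of $I$. But a non-zero vector is fixed by only two elements of $O(2)$.
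\end{proof}

\section{Conductive homogeneity I: proof of Theorem~\ref{main}}\label{CHI}

In view of Theorem~\ref{geom}, the next result completes the proof of Theorem~\ref{main}.

\begin{Th}\label{anal}
If {\rm (P)} holds, then $K$ is $p$-conductively homogeneous for every $p>\dim_{AR}K$.
\end{Th}

Fix such a $p$, and let $M$ and $N$ be as in (P). We write $\lesssim$ for an inequality up to a constant independent of the levels, words and functions involved. A \emph{weight} is a non-negative function $\rho$ on some $T_m$. Its $\ell^p$-norm is $\norm\rho$, and $\rho(A)=\sum_{a\in A}\rho(a)$. Define
\[
\lambda_m=\max_{\norm\rho\le1}\ \min\{\rho(C)\mid C\subseteq T_m\text{ is spanning}\}.
\]
As $T_m$ is spanning, $0<\lambda_m<\infty$. We shall bound the conductance constants by $\lambda_m^{-p}$ and the disparity constants by $\lambda_m^p$.

\begin{Lem}\label{local}
For $w\in T_n$ and $m\ge0$ there is a weight $\rho_w$ on $T_{n+m}$, vanishing off $(\GG_M(w)\setminus\{w\})T_m$, with $\norm{\rho_w}\lesssim1$ and
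\[
\rho_w(A)\ge\lambda_m
\]
for every connected $A$ that meets $wT_m$ and is not contained in $\GG_M(w)T_m$.
\end{Lem}

\begin{proof}
Let $\rho$ attain the maximum in the definition of $\lambda_m$. For $a\in T_{n+m}$, put $H(a)=T_NG(a')\subseteq T_m$, where $G(a')$ is the orbit of the word $a'$ formed by the last $m-N$ letters of $a$. If $m<N$, put $H(a)=T_m$. Define $\rho_w(a)=\rho(H(a))$ for $a\in(\GG_M(w)\setminus\{w\})T_m$, and $\rho_w(a)=0$ elsewhere. Each $H(a)$ has at most $\#G\,\#T_N$ elements, and each $z\in T_m$ belongs to $H(a)$ for at most $\#G\,\#T_N\,\#\GG_M(w)$ of these words $a$. Hence $\norm{\rho_w}\lesssim1$.

Take a shortest path in $A$ from $wT_m$ to the complement of $\GG_M(w)T_m$, and delete its two ends. What remains is a connected set $A'\subseteq(\GG_M(w)\setminus\{w\})T_m$, and $[A']_n$ contains a word at each distance $1,\dots,M$ from $w$. The set $\bigcup_{a\in A'}H(a)$ has a spanning subset. This is trivial if $m<N$, and otherwise it is (P) for $B=\bigcup_{a\in A'}G(a')$. Therefore $\rho_w(A')\ge\lambda_m$.
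\end{proof}

The assumption $p>\dim_{AR}K$ enters only through the following lemma.

\begin{Lem}\label{growth}
There is $k\ge1$ such that $\lambda_{k+m}\ge4\lambda_m$ for all $m\ge0$.
\end{Lem}

\begin{proof}
Take $d$, $\eta$, $\mu$ and $\alpha<p$ as in Definition~\ref{AR}, and let $c=\max\{\eta(1),1\}$. For $w\in T_k$ put $\tau_w=\diam_dK_w$ and choose $x_w\in K_w$. If $y\in K$ and $|y-x_w|>\diam K_w$, quasisymmetry gives $\tau_w\le2c\,d(x_w,y)$. So the open ball $B_d(x_w,\tau_w/(2c))$ lies within Euclidean distance $r^k\diam K$ of $x_w$. By \eqref{area} these balls have bounded overlap, whence $\sum_{w\in T_k}\tau_w^\alpha\lesssim\mu(K)$. Also $\max_{w\in T_k}\tau_w\to0$, because $d$ is uniformly continuous on $K\times K$. Thus
\[
\varepsilon_k:=\Big(\sum_{w\in T_k}\tau_w^p\Big)^{1/p}\longrightarrow0\qquad(k\to\infty).
\]

By \eqref{Xbig} and compactness, $\delta=\min_{x\in K}\max_{i\in X}d(x,K\cap b_i)$ is positive. Every spanning set $C$ satisfies $\diam_dK(C)\ge\delta$. Let $k$ be so large that $(2M+1)\tau_w<\delta$ for all $w\in T_k$. Then no spanning set $C\subseteq T_{k+m}$ lies in a set $\GG_M(w)T_m$ with $w\in T_k$. By Lemma~\ref{local}, the weight $\rho=\sum_{w\in T_k}\tau_w\rho_w$ satisfies
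\[
\rho(C)\ge\lambda_m\sum_{w\in[C]_k}\tau_w\ge\lambda_m\diam_dK(C)\ge\delta\lambda_m,
\]
where the middle inequality holds because $[C]_k$ is connected. The supports of the $\rho_w$ have bounded overlap, so $\norm\rho\lesssim\varepsilon_k$. Hence $\lambda_m\lesssim\varepsilon_k\lambda_{k+m}$, and any sufficiently large $k$ works.
\end{proof}

Let $\omega_m$ be the least constant such that $|f(x)-f(y)|\le\omega_m\E_{T_m}(f)^{1/p}$ for all $f:T_m\to\R$ and $x,y\in T_m$. It is finite because $T_m$ is connected.

\begin{Lem}\label{osc}
$\omega_m\lesssim\lambda_m$.
\end{Lem}

\begin{proof}
Fix $k$ as in Lemma~\ref{growth}. Let $f:T_{k+m}\to\R$ have energy at most $1$, and put $\nabla f(x)=\max_{y\sim x}|f(x)-f(y)|$, so that $\norm{\nabla f}\le2$. The weight
\[
\rho(z)=\sum_{u\in T_k}\sum_{g\in G}\nabla f(ug(z)),\qquad z\in T_m,
\]
has norm at most $c=2\,\#G\,\#T_k$. So some spanning set $C\subseteq T_m$ has $\rho(C)\le c\lambda_m$.

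Given $u,v\in T_k$, join them by a chain in which neighbours share a side, and reflect $K(uC)$ along the chain. By \eqref{reflect}, each image has the form $K(u'g(C))$. Since $g(C)$ is spanning, this image meets the next shared side, and hence meets the next image. We obtain a connected subset of $T_kG(C)$ meeting both $uT_m$ and $vT_m$. Summing $\nabla f$ along a simple path in it, we find $x\in uT_m$ and $y\in vT_m$ with $|f(x)-f(y)|\le\rho(C)\le c\lambda_m$.

The oscillation of $f$ on each of $uT_m$ and $vT_m$ is at most $\omega_m$. Therefore $\omega_{k+m}\le2\omega_m+c\lambda_m$, and Lemma~\ref{growth} gives
\[
\frac{\omega_{k+m}}{\lambda_{k+m}}\le\frac12\,\frac{\omega_m}{\lambda_m}+\frac c4 .
\]
So the sequence $\omega_m/\lambda_m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anal}]
For $w\in T_n$ and $x\in T_{n+m}$, let $h(x)$ be the minimum of $\rho_w(A)$ over the connected sets $A$ that contain $x$ and meet $wT_m$. By Lemma~\ref{local}, $h=0$ on $wT_m$ and $h\ge\lambda_m$ off $\GG_M(w)T_m$. Moreover $|h(x)-h(y)|\le\max\{\rho_w(x),\rho_w(y)\}$ for $x\sim y$. Testing with $\max\{1-h/\lambda_m,0\}$ and using the bound on degrees, we get
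\[
\E_{M,p,m}(w)\lesssim\lambda_m^{-p}.
\]

If $u\sim v$ in $T_n$, some edge joins $uT_m$ to $vT_m$. So the oscillation of a function $f$ on $uT_m\cup vT_m$ is at most $(2\omega_m+1)\E_{uT_m\cup vT_m}(f)^{1/p}$, and this also bounds the difference of its two means. By Lemma~\ref{growth}, $\inf_m\lambda_m>0$. Hence Lemma~\ref{osc} yields
\[
\sigma_{p,m,n}\le(2\omega_m+1)^p\lesssim\lambda_m^p .
\]
Multiplying the two estimates finishes the proof.
\end{proof}

\section{Conductive homogeneity II: less symmetric cases}\label{CHII}

In this section we verify (P) in the two other situations studied in \cite{KO}. We assume throughout that there is no isolated contact point, and $L$ and $M$ are the constants chosen before Lemma~\ref{pivot}.

\begin{Def}\label{arrow}
Let $Y\subseteq\Z_J$ be $G$-invariant. Two words $u,v\in T_n$ are \emph{$Y$-adjacent} if they share a side $f_u(b_i)$ with $i\in Y$. This relation is symmetric, and it defines $Y$-connected sets and $Y$-components. For $W\subseteq S$ put
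\[
\partial_YW=\{i\mid f_s(b_j)\subseteq b_i\text{ for some }s\in W\text{ and }j\in Y\}.
\]
We write $Y\to Y'$ if $Y'=\partial_YW$ for some $Y$-component $W$ of $S$. We say that $Y$ \emph{leads to} $Y'$ if a finite sequence of arrows goes from $Y$ to $Y'$.
\end{Def}

In the notation of \cite{KO}, $Y\to Y'$ means $(Y')^c\in F_\partial(Y^c)$. By (A2) and (A5), the only arrow out of $\Z_J$ is $\Z_J\to\Z_J$. For $J=2q$, let $\Z_J^0$ and $\Z_J^1$ be the sets of even and odd indices. Let $Rot_q$ be the group generated by the rotation through $2\pi/q$, and let $D_q$ be the subgroup of $D_J$ preserving $\Z_J^0$.

\begin{Th}\label{less}
In each of the following cases, $K$ is $p$-conductively homogeneous for every $p>\dim_{AR}K$.\\
{\rm (1)} $G$ is trivial, and every set on a cycle $Y\to\dots\to Y$ of non-concurrent sets leads to $\Z_J$.\\
{\rm (2)} $J=2q\ge6$, $G$ is $Rot_q$ or $D_q$, and the arrows among $\Z_J^0$ and $\Z_J^1$ form no cycle. If $J=6$ or $8$, it is enough that neither set has an arrow to itself.
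\end{Th}

\begin{Rem}
Part (2) is \cite[Theorem~10.2]{KO}. Part (1) contains the criterion of \cite[Theorem~13.9]{KO}, which assumes one of the following for all non-concurrent $Y\neq\Z_J$:\\
$(F_\partial1)$ $Y$ lies on no cycle;\\
$(F_\partial2)$ for some $n$, either $Y$ reaches $\Z_J$ in $n$ steps or all sets reached in $n$ steps are concurrent;\\
$(F_\partial3)$ for some $n$, every set reached in $n$ steps is $\Z_J$ or concurrent.\\
Each of them implies the hypothesis of (1), as one sees by following the given cycle. Kigami and Ota also show that the three conditions are equivalent; we neither use nor reprove this.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{less}(1)]
We verify (P) with $N=2^J$. Let $A$ be a component of $T_{n+N}B$ with $\#[A]_n\ge M$. Since $G$ is trivial, Lemma~\ref{mirror} shows that $A=V_0C$, where $C$ is a component of $B$ and $V_0\subseteq T_{n+N}$ is $Y_0$-connected for $Y_0=\partial C$. Put $V_j=[V_0]_{n+N-j}$.

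Suppose that $j<N$ and that $V_j$ is $Y_j$-connected. Let $us,vt\in V_j$ be $Y_j$-adjacent, with $s,t\in S$. If $u=v$, then $s$ and $t$ are $Y_j$-adjacent. If $u\ne v$, then $u$ and $v$ share a side $f_u(b_i)$ with $i\in\partial_{Y_j}\{s\}$, and $s=t$ because $R_{u,v}f_u=f_v$. Hence the last letters of the words in $V_j$ lie in one $Y_j$-component $W$, and $V_{j+1}$ is $Y_{j+1}$-connected for $Y_{j+1}=\partial_{Y_j}W$. This produces arrows $Y_0\to\dots\to Y_N$.

No $Y_j$ is concurrent. Otherwise, take a point $o$ with $|o|\le L$ on all the lines $\ell_i$, $i\in Y_j$. Then $f_u(o)$ is the same for all $u\in V_j$, which forces $\#V_j<M$.

Two of the sets $Y_0,\dots,Y_N$ coincide, so $Y_0$ leads to $\Z_J$ by hypothesis. A shortest route has fewer than $N$ arrows, and we extend it to $N$ arrows by repeating $\Z_J\to\Z_J$. Now if $C'$ is connected, $Y\subseteq\partial C'$ and $W$ is a $Y$-component of $S$, then $WC'$ is connected by \eqref{reflect}, and $\partial_YW\subseteq\partial(WC')$. Applying this along the route, starting from $C$, gives a spanning subset of $T_NB$. Theorem~\ref{anal} now applies.
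\end{proof}

\begin{proof}[Proof of Theorem~\ref{less}(2)]
Since $G$ preserves parity, a shared side has the same parity in both cells. Moreover,
\begin{equation}\label{adjacent}
\text{two adjacent sides of a cell are never both shared.}
\end{equation}
Indeed, three cells would otherwise meet at a vertex, so $J=6$. The three shared sides at that vertex would then have pairwise different parities.

We verify (P) with $N=2$. Let $A$ be a component of $T_{n+2}B$ with $\#[A]_n\ge M$, and fix $a\in A$. For $j=0,1,2$, let $C_j$ be the component of $T_jB$ containing the word formed by the last $m+j$ letters of $a$. By Lemma~\ref{mirror}, $K(A)$ is a union of pieces $K(wg(C_j))$ with $w\in T_{n+2-j}$ and $g\in G$, all related by reflections and occupying at least $M$ cells. By Lemma~\ref{pivot}, $Y_j=\partial C_j$ is not concurrent.

\smallskip\noindent
{\bf Claim.} $C_j$ is $G$-invariant.\\
Suppose not. The arc given by Lemma~\ref{arc} is disjoint from its rotation through $2\pi/q$, so it is shorter than two sides. Hence $Y_j$ consists of three consecutive indices. If some piece of $K(A)$ has its middle side shared, then by \eqref{adjacent} this piece and its mirror image make up $K(A)$. This contradicts $M\ge3$. So all the reflections are in outer sides. The lines of the two outer sides of a piece meet, since $J\ge6$, and their common point is the same for all the pieces. This contradicts the choice of $M$, and the claim is proved.

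\smallskip
Thus each $Y_j$ is $\Z_J^0$, $\Z_J^1$ or $\Z_J$. For $j=0,1$, the claim and Lemma~\ref{mirror} give $C_{j+1}=WC_j$ for a $Y_j$-component $W$ of $S$. As $J$ is even, each $Q_s$ is a translate of $rQ$, so $Q_s\cap b_i$ is empty or a side of $Q_s$. Therefore $Y_{j+1}=\partial_{Y_j}W$, that is, $Y_0\to Y_1\to Y_2$. Since there is no cycle among $\Z_J^0$ and $\Z_J^1$, one of the three sets is $\Z_J$. Then $Y_2=\Z_J$, so $C_2\subseteq T_2B$ is spanning and Theorem~\ref{anal} applies.

It remains to exclude the cycle $\Z_J^0\to\Z_J^1\to\Z_J^0$ for $J\le8$. Call a side of $Q_s$, $s\in S$, \emph{active} if it is shared or lies in $\partial Q$. The angles of a cell exceed $\pi/2$, so two cells have no common vertex on $\partial Q$. With \eqref{adjacent}, this shows that adjacent active sides meet at a vertex of $Q$. A translate of $rQ$ inside $Q$ contains at most one such vertex. Four active sides of alternating parities around a cell would thus require $J\ge1+3+3+3$. So in each cell, the midpoints of the even active sides and those of the odd active sides have disjoint convex hulls.

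Suppose that $\Z_J^i\to\Z_J^{1-i}$ through a component $W_i$, for $i=0,1$. Let $F_i$ be the union of the hulls of parity $i$ in the cells of $W_i$. Then $F_0$ and $F_1$ are disjoint, compact and connected. But $F_0$ meets $b_1$ and $b_3$, while $F_1$ meets $b_0$ and $b_2$. This contradicts \eqref{Jordan}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~T. Barlow and R.~F. Bass, \emph{The construction of Brownian motion on the Sierpinski carpet}, Ann. Inst. Henri Poincar\'e \textbf{25} (1989), 225--257.

\bibitem{BK}
M.~Bourdon and B.~Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn. \textbf{7} (2013), 39--107.

\bibitem{CQ}
S.~Cao and H.~Qiu, \emph{Dirichlet forms on unconstrained Sierpinski carpets}, Probab. Theory Relat. Fields \textbf{189} (2024), 613--657.

\bibitem{CQW}
S.~Cao, H.~Qiu and Y.~Wang, \emph{Self-similar Dirichlet form on pillow-type carpets: a short analytic construction}, arXiv:2601.10750 (2026).

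\bibitem{CP}
M.~Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 495--548.

\bibitem{GAMS}
J.~Kigami, \emph{Geometry and Analysis of Metric Spaces via Weighted Partitions}, Lecture Notes in Math. vol. 2265, Springer, 2020.

\bibitem{Ki}
J.~Kigami, \emph{Conductive homogeneity of compact metric spaces and construction of $p$-energy}, Mem. Eur. Math. Soc. \textbf{5} (2023).

\bibitem{KO}
J.~Kigami and Y.~Ota, \emph{Conductive homogeneity of locally symmetric polygon-based self-similar sets}, arXiv:2505.23057 (2025).

\bibitem{KZ}
S.~Kusuoka and X.~Y. Zhou, \emph{Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Relat. Fields \textbf{93} (1992), 169--196.

\bibitem{Mu}
M.~Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067 (2026).

\bibitem{Ota}
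Y.~Ota, \emph{Conductive homogeneity of self-similar sets; a new class of examples}, Doctoral Dissertation, Kyoto University, 2025.

\end{thebibliography}

\end{document}
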